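\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary approach to admissible wavefront speeds]
{An elementary approach to admissible wavefront speeds for a delayed
reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of E.~Trofimchuk and S.~Trofimchuk
on the speeds of wavefronts for $u_t=\Delta u-u+g(u(t-h,x))$, where $g$
is unimodal and has negative Schwarzian. One averaged inequality for the
logarithmic derivative of the profile yields its decay at $-\infty$, its
persistence at $+\infty$ and the minimal speed. Convergence to the
positive equilibrium follows from the superadditivity of the harmonic
mean. No lower solution, asymptotic expansion or iteration of interval
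maps is needed. The arXiv statement of the theorem requires one
correction: in its existence part, the slope of $g$ at $0$ must be
replaced by $\sup g(u)/u$. We prove the corrected theorem and show by a
counterexample that the correction cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the wavefronts of the population model
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\qquad x\in\R^N,\quad h>0,
\end{equation}
whose equilibria are $0$ and $\kappa>0$. A \emph{wavefront} with speed
$c$ is a positive solution $u=\phi(ct+\nu\cdot x)$, $\|\nu\|=1$, such
that $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa$. For $c\ne0$, the
rescaled profile $x(t)=\phi(ct)$ solves
\begin{equation}\label{twe}
\epsilon x''(t)-x'(t)-x(t)+g(x(t-h))=0,\qquad t\in\R,\quad\epsilon=c^{-2}.
\end{equation}

Fronts for \eqref{pde} have been constructed from upper and lower
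solutions \cite{Ma,WZ} and, for large $c$, by perturbing the equation
with $\epsilon=0$ \cite{FHW,FT}. In \cite{TT}, E.~Trofimchuk and
S.~Trofimchuk found an explicit interval of admissible speeds for
nonmonotone $g$. Their proof combines upper and lower solutions for
modified birth functions, a separate persistence argument, Singer's
theorem \cite{Si} for an auxiliary interval map, and Mallet-Paret's
asymptotic theory \cite{MP}. The closest later works are \cite{TAT,GPT},
which treat nonlocal equations. They keep the lower solutions and the
modification of $g$, and they derive persistence from rescaled limits of
solutions and an analysis of the resulting linear equation. Our purpose
is to reach the result of \cite{TT} by calculus and one application of
the Schauder--Tychonoff theorem.

We work under the following hypothesis.
\begin{description}
\item[(H)] The function $g\in C(\R_+,\R_+)$ is positive on $(0,\infty)$,
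strictly increasing on $[0,x_M]$ and strictly decreasing on
$[x_M,\infty)$. Its fixed points are $0$ and $\kappa>0$, and
\[
1<g'_-(0+):=\liminf_{u\to0+}\frac{g(u)}u\le
\limsup_{u\to0+}\frac{g(u)}u=:g'_+(0+)<\infty .
\]
Put $\zeta_2=g(x_M)$. If $x_M<\kappa$, then $g\in C^3(x_M,\zeta_2)$, and
on this interval $g'<0$ and $Sg:=g'''/g'-\frac32(g''/g')^2<0$. In that
case we write $\Gamma=g'(\kappa)<0$.
\end{description}
The hypothesis of \cite{TT} implies (H), since it asks for $Sg<0$ on a
set $[\zeta_1,\zeta_2]\setminus\{x_M\}$ with $\zeta_1\le x_M$. Note that
$g(u)>u$ on $(0,\kappa)$, that $g(u)<u$ on $(\kappa,\infty)$, and that
\[
k:=\sup_{u>0}g(u)/u<\infty .
\]

The ends of the speed interval are defined as follows. Set
\[
\chi_a(z)=\epsilon z^2-z-1+ae^{-zh}.
\]
For $a>1$, let $c_*(a,h)$ be the unique $c>0$ for which $\chi_a$ has a
multiple real zero. Next, let $\lambda<0<\mu$ be the roots of
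$\epsilon z^2-z-1=0$. When $x_M<\kappa$, consider the condition
\begin{equation}\label{cond}
\xi(h,c):=\frac{\mu-\lambda}{\mu e^{-\lambda h}-\lambda e^{-\mu h}}
\ \ge\ \frac{\Gamma^2+\Gamma}{\Gamma^2+1}.
\end{equation}
By Lemma \ref{xi} below, it holds for $c>0$ exactly when $c\le c^*$. Here
$c^*=\infty$ if the right side of \eqref{cond} is at most $e^{-h}$, and
otherwise $c^*$ is the speed that gives equality. When $\kappa\le x_M$,
we set $c^*=\infty$.

\begin{theorem}\label{main}
Assume {\rm(H)}.
\begin{enumerate}
\item[(i)] For every real $c$ with $c_*(k,h)\le c\le c^*$ and every unit
vector $\nu$, Eq.~\eqref{pde} has a wavefront $\phi(ct+\nu\cdot x)$.
\item[(ii)] For each $a>1$, the speed $c_*(a,h)$ decreases strictly to
$0$ as $h\to\infty$, and
\[
c_*(a,h)\le\min\Big\{2\sqrt{a-1},\ \sqrt{(\ln a)/h}\Big\}.
\]
\item[(iii)] There is no wavefront with speed $c<c_*(g'_-(0+),h)$.
\item[(iv)] Suppose that $x_M<\kappa$ and that $\chi_\Gamma$ has no
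negative zero. Then, for every wavefront with speed $c$, the function
$\phi-\kappa$ takes both signs on each interval $[\tau,\infty)$.
\end{enumerate}
\end{theorem}

Let us compare this with \cite[Theorem 1.1]{TT} (all our references are
to the arXiv version). Parts (ii)--(iv) contain the corresponding
assertions made there. Indeed, $g'_-(0+)=g'_+(0+)$ if $g$ is smooth at
$0$. Also, the oscillation hypothesis of \cite{TT} excludes zeros of
$\chi_{g'(\kappa)}$ in $(-\infty,0]$, and this forces $x_M<\kappa$:
otherwise $0\le g'(\kappa)\le1$, and such a zero exists.

Part (i) is stated in \cite{TT} with $g'_+(0+)$ in place of $k$. The two
statements coincide when $g(u)\le g'_+(0+)u$ for all $u\geq 0$, as happens
for the Nicholson and Mackey--Glass birth functions. \emph{Without this
inequality the statement in \cite{TT} is false}, as the next result
shows.

\begin{theorem}\label{cex}
Let $h>0$, $1<\gamma<k_0$ and $0<c<c_*(k_0,h)$. There is a $C^\infty$
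function $g$, satisfying {\rm(H)} and also the hypothesis of \cite{TT},
with $g'(0)=\gamma$ and $g(u)\le k_0u$, for which \eqref{pde} has no
wavefront with speed $c$. It can be chosen equal to $k_0ue^{-u}$ outside
an arbitrarily small neighbourhood of $0$.
\end{theorem}

For instance, take $k_0=e^2$, $\gamma=2$ and $c=c_*(2,h)$. Then
$\Gamma=-1$ and $c^*=\infty$, so $c$ lies in the interval claimed in
\cite{TT}, but no front has this speed. More generally, the bound in (i)
cannot be lowered in the class $g(u)\le k_0u$, even when $g'(0)$ is
prescribed. The discrepancy arises in the proof of
\cite[Theorem 4.5]{TT}, where the approximating functions have a slope at
$0$ that is at least $k$. The number $k$ already appears in the later
existence theorem of \cite{TAT}, and \cite{HKNT} quotes the result of
\cite{TT} in this corrected form. The phenomenon behind Theorem \ref{cex}
is the well known one of pushed fronts \cite{HR,HKNT}.

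Our contribution lies in the proofs, and several of their ingredients are
borrowed. The integral operator, the exponential upper bound and the
passage to a limit of translates are as in \cite{Ma,TT,WZ}. A one-sided
form of the estimate \eqref{har} appears in \cite{TAT}. Logarithmic
derivatives are a classical tool for delay equations \cite{GL} and for
lattice waves \cite{CG}. The inequalities \eqref{max} and \eqref{min}
come from \cite{TT}, which builds on \cite{GT}. Lemma \ref{cross} is a
form of the expansion of cross-ratios by maps with negative Schwarzian
\cite{MS}, or equivalently of the comparison with a M\"obius map used in
\cite{LPRTT}. The simplification comes from three steps:
\begin{itemize}
\item a small obstacle replaces both the lower solution and the
modification of $g$, and it covers the critical speed as well;
\item a single inequality, Lemma \ref{growth}, gives the decay at
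$-\infty$, the persistence, part (iii) and Theorem \ref{cex};
\item the harmonic mean of the extreme deviations from $\kappa$ replaces
the auxiliary interval map and Singer's theorem.
\end{itemize}

The paper is organized as follows. Section 2 collects the linear facts
and proves (ii). Section 3 produces bounded positive solutions of
\eqref{twe}, and Section 4 shows that they vanish at $-\infty$ and
persist at $+\infty$. Section 5 contains the proofs of (i), (iv), (iii)
and Theorem \ref{cex}.

\section{Characteristic equations}

\begin{lemma}\label{speed}
For $a>1$,
\begin{equation}\label{var}
c_*(a,h)^{-2}=\max_{z>0}\frac{1+z-ae^{-zh}}{z^2}.
\end{equation}
If $c\ge c_*(a,h)$, then $\chi_a(z)\le0$ for some $z>0$. If
$0<c<c_*(a,h)$, then $\min_\R\chi_{a'}>0$ for all $a'\in(1,a]$ close to
$a$. Moreover, $c_*(a,h)$ is strictly increasing in $a$, and Theorem
{\rm\ref{main}(ii)} holds.
\end{lemma}

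\begin{proof}
The quotient in \eqref{var} tends to $-\infty$ as $z\to0+$, is positive
for large $z$ and tends to $0$ as $z\to\infty$. So it has a positive
maximum $\epsilon_0$. The function $\chi_a$ is strictly convex, tends to
$+\infty$ at $\pm\infty$ and is positive for $z\le0$. Hence $\min\chi_a$
has the sign of $\epsilon-\epsilon_0$, and there is a multiple real zero
exactly when $\epsilon=\epsilon_0$. This proves \eqref{var} and the
assertion on $c\ge c_*$. The assertion on $c<c_*$ follows because
$\chi_{a'}>0$ for $z\le0$ and $\chi_{a'}\ge\chi_a-(a-a')$ for $z\ge0$.

The quotient increases strictly with $h$ and decreases strictly with $a$,
which gives both monotonicity claims. At $z=2(a-1)$ it is at least
$1/(4(a-1))$, and at $z=(\ln a)/h$ it equals $h/\ln a$. This gives the two
upper bounds, and the second of them tends to $0$ as $h\to\infty$.
\end{proof}

Observe that $-1<\lambda<0$ and $|\lambda|<\mu$. The function
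\[
\eta(t)=\frac{\mu e^{-\lambda t}-\lambda e^{-\mu t}}{\mu-\lambda}
\]
solves $\epsilon\eta''+\eta'-\eta=0$, $\eta(0)=1$, $\eta'(0)=0$. We have
$\eta'>0$ on $(0,\infty)$ and $\xi=1/\eta(h)$.

\begin{lemma}\label{xi}
As $c$ runs over $(0,\infty)$, the continuous function $\xi(h,c)$
decreases strictly from $1$ to $e^{-h}$.
\end{lemma}

\begin{proof}
We have $\xi=\exp(-\int_0^hr\,dt)$, where $r=\eta'/\eta$ solves
$r'=c^2(1-r)-r^2$, $r(0)=0$. Since $|\lambda|$ is an equilibrium of this
equation, $0<r<|\lambda|<1$ for $t>0$. In this range the right side
increases strictly with $c$, and therefore so does $r(t)$. If $c\to0$,
then $\lambda\to0$ and $\xi\to1$. If $c\to\infty$, then $\lambda\to-1$ and
$\mu\to\infty$, so $\xi\to e^{-h}$.
\end{proof}

Write $\mathcal Lf=\epsilon f''-f'-f$. For $f\in C^2$ and $\tau\ge0$, the
variation of constants formula reads
\begin{equation}\label{vc}
f(t)=\eta(\tau)f(t+\tau)-\epsilon\eta'(\tau)f'(t+\tau)
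+\int_0^\tau\eta'(s)(\mathcal Lf)(t+s)\,ds .
\end{equation}
Indeed, it is true for $\tau=0$, and the derivative of the right side
with respect to $\tau$ vanishes.

The Green function of $-\mathcal L$ is
$K(s)=\min\{e^{\lambda s},e^{\mu s}\}/(\epsilon(\mu-\lambda))$, and
\begin{equation}\label{lap}
\int_\R K(s)e^{-zs}\,ds=\frac1{1+z-\epsilon z^2},\qquad\lambda<z<\mu .
\end{equation}
In particular $\int K=1$. The bounded nonnegative solutions of
\eqref{twe} are precisely the fixed points of the operator
\[
(Ax)(t)=\int_\R K(s)\,g(x(t-h-s))\,ds,\qquad x\in C(\R,\R_+).
\]
Since $0\le g\le\zeta_2$ and $|K'(s)|\le\mu K(s)$ for $s\neq0$, we have
\begin{equation}\label{lip}
0\le Ax\le\zeta_2,\qquad |(Ax)'|\le\mu Ax .
\end{equation}
Consequently every nonzero fixed point $x$ is positive and satisfies
\begin{equation}\label{har}
|x'(t)/x(t)|\le\mu,\qquad t\in\R .
\end{equation}

\section{An application of the Schauder--Tychonoff theorem}

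In this section and the next, we fix $p>1$ and $d>0$ such that
\begin{equation}\label{pd}
g(u)\ge pu,\qquad 0\le u\le d .
\end{equation}
We give $C(\R)$ the topology of locally uniform convergence. By dominated
convergence and \eqref{lip}, the operator $A$ is continuous on
$C(\R,\R_+)$. The Schauder--Tychonoff theorem states that a continuous map
of a nonempty closed convex subset of a Hausdorff locally convex space
into a compact subset of itself has a fixed point.

\begin{theorem}\label{exist}
Let $c\ge c_*(k,h)$ and $0<\delta\le d$. Then \eqref{twe} has a bounded
positive solution with $x(0)=\delta$.
\end{theorem}

\begin{proof}
Take $z>0$ with $\chi_k(z)\le0$. Then $0<ke^{-zh}\le1+z-\epsilon z^2$, so
$z<\mu$. By \eqref{lap} and the bound $g(u)\le ku$, the operator $A$ maps
the closed convex set
\[
\Omega=\{x\in C(\R):\ 0\le x(t)\le e^{zt}\ \text{for all }t\}
\]
into itself. The same is then true of the continuous operators
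\[
(A_nx)(t)=\max\big\{(Ax)(t),\ \min\{1/n,e^{zt}\}\big\},\qquad n=1,2,\dots
\]
By \eqref{lip}, the functions $A_nx$ have a bound and a Lipschitz constant
that do not depend on $x$ or $n$. Thus $A_n\Omega$ is relatively compact,
and $A_n$ has a fixed point $x_n\in\Omega$. It satisfies
\[
0\le x_n-Ax_n\le1/n,\qquad x_n(-\infty)=0,\qquad
x_n(t)\ge1/n\quad\text{for }t\ge0 .
\]

We claim that $x_n(t_n)=\delta$ for some $t_n$. Otherwise $x_n<\delta$ on
$\R$, and \eqref{pd} gives $x_n(t)\ge p\int K(s)x_n(t-h-s)\,ds$. By
Fatou's lemma, $\ell=\liminf_{t\to+\infty}x_n(t)$ then satisfies
$\ell\ge p\ell$. This is impossible, because $1/n\le\ell\le\delta$.

By the Arzel\`a--Ascoli theorem, a subsequence of $x_n(\cdot+t_n)$
converges to some $x$ with $x(0)=\delta$. Since $A$ is continuous and
commutes with translations, $x=Ax$.
\end{proof}

\section{Uniformly persistent solutions of Eq.~\eqref{twe}}

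The following lemma says that, on a long interval where $g(x)\ge ax$, the
mean growth rate of $x$ nearly satisfies $\chi_a\le0$. The constant in it
does not depend on $g$ or $x$.

\begin{lemma}\label{growth}
Let $x$ be a bounded positive solution of \eqref{twe}, and let $a,L>0$.
Suppose that $g(x(t-h))\ge ax(t-h)$ for $t\in[T-L,T]$. Then
\[
\chi_a(z)\le\frac{C_a}{L},\qquad\text{where}\quad
z=\frac1L\ln\frac{x(T)}{x(T-L)},\quad
C_a=\mu\big(2\epsilon+ah^2e^{\mu h}\big).
\]
\end{lemma}

\begin{proof}
Put $w=x'/x$ and $W(t)=\int_0^hw(t-s)\,ds$, so that
$x(t-h)/x(t)=e^{-W(t)}$. Dividing \eqref{twe} by $x(t)$, we obtain
\begin{equation}\label{ric}
\epsilon w'+\epsilon w^2-w-1+ae^{-W}\le0\qquad\text{on }[T-L,T].
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over this interval, so that
$\langle w\rangle=z$. Recall that $|w|\le\mu$ by \eqref{har}. Hence
$|z|\le\mu$ and $|\langle w'\rangle|\le2\mu/L$. Also
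$|\langle w(\cdot-s)\rangle-z|\le2\mu s/L$ for $s\ge0$, and so
$|\langle W\rangle-zh|\le\mu h^2/L$. By convexity,
$\langle w^2\rangle\ge z^2$ and
\[
\langle e^{-W}\rangle\ge e^{-zh}\big(1+zh-\langle W\rangle\big)
\ge e^{-zh}-\mu h^2e^{\mu h}/L .
\]
It remains to take the mean of \eqref{ric}.
\end{proof}

\begin{theorem}\label{pers}
For each $\epsilon>0$ there is $\delta\in(0,d]$ such that every bounded
positive solution of \eqref{twe} has the following two properties:
\[
\liminf_{t\to+\infty}x(t)\ge\delta;\qquad\qquad
x(-\infty)=0\quad\text{if }x(0)\le\delta .
\]
\end{theorem}

\begin{proof}
Set $L=(C_p+1+ph)/(p-1)$ and $\delta=de^{-\mu(L+h)}$. Suppose that
$x(T)\le\delta$. By \eqref{har}, $x\le d$ on $[T-L-h,T]$, so Lemma
\ref{growth} applies with $a=p$. Since $\chi_p(z)\ge p-1-(1+ph)z$, it
gives
\[
C_p\ge(p-1)L-(1+ph)zL=C_p+(1+ph)(1-zL).
\]
Thus $zL\ge1$, that is, $x(T-L)\le x(T)/e$. By induction,
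$x(T-nL)\le\delta e^{-n}$ for all $n\ge0$. Using \eqref{har} between these
points, we find that
\[
x(t)\le\delta e^{\mu L+1}e^{-(T-t)/L},\qquad t\le T .
\]
With $T=0$ this is the second property. With $t=0$ it shows that the set
$\{T:x(T)\le\delta\}$ is bounded above, which gives the first.
\end{proof}

\section{Heteroclinic solutions of Eq.~\eqref{twe}}

For $\alpha,\beta>0$, consider half of their harmonic mean,
\[
P(\alpha,\beta)=\Big(\frac1\alpha+\frac1\beta\Big)^{-1}
=\min_{0\le\theta\le1}\big(\theta^2\alpha+(1-\theta)^2\beta\big).
\]
It is symmetric, increasing in each variable and homogeneous of degree
one. Being a minimum of linear forms, it is also superadditive:
\[
P(\alpha+\alpha',\beta+\beta')\ge P(\alpha,\beta)+P(\alpha',\beta').
\]
For $u,v\ne\kappa$ we put $D(u,v)=P(|u-\kappa|,|v-\kappa|)$. When
$x_M<\kappa$, we write $G=-\Gamma>0$. The Schwarzian is used only through
the next lemma.

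\begin{lemma}\label{cross}
Let $x_M<\kappa$. If $0\le u<\kappa<v\le\zeta_2$ and $g(u)>\kappa$, then
\[
D(g(u),g(v))<G\,D(u,v).
\]
\end{lemma}

\begin{proof}
We may assume that $u\ge x_M$, since replacing a smaller $u$ by $x_M$
increases the left side and decreases the right side. On $(x_M,\zeta_2)$
the function $\rho=|g'|^{-1/2}$ satisfies $\rho''=-\frac12\rho\,Sg>0$. It
therefore lies above its tangent at $\kappa$: for some $q\in\R$,
\[
\rho(\kappa+s)>G^{-1/2}(1+qs),\qquad s\ne0 .
\]
Put $\alpha=\kappa-u$ and $\beta=v-\kappa$. If $1+q\beta>0$, then
\[
0<\kappa-g(v)=\int_0^\beta\frac{ds}{\rho(\kappa+s)^2}
<\int_0^\beta\frac{G\,ds}{(1+qs)^2}=\frac{G\beta}{1+q\beta}.
\]
This proves the first of the inequalities
\[
\frac G{\kappa-g(v)}>\frac1\beta+q,\qquad
\frac G{g(u)-\kappa}>\frac1\alpha-q,
\]
which is trivial when $1+q\beta\le0$. The second is obtained in the same
way, by integrating over $[-\alpha,0]$. Their sum is the assertion.
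\end{proof}

\begin{theorem}\label{conv}
If $0<c\le c^*$, then every bounded positive solution of \eqref{twe}
tends to $\kappa$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
Let $m$ and $M$ be the lower and upper limits of $x$ at $+\infty$. By
Theorem \ref{pers} and \eqref{lip}, $0<m\le M\le\zeta_2$. If $m=M$, then
$x=Ax$ gives $m=g(m)$, so $m=\kappa$. Suppose that $m<M$. Let $u_1$ be a
maximum point and $v_1$ a minimum point of $g$ on $[m,M]$.

Choose local maximum points $t_n\to+\infty$ of $x$ such that
$x(t_n)\to M$ and $x(t_n-h)$ tends to some $u_0\in[m,M]$. Since
$x'(t_n)=0\ge x''(t_n)$, Eq.~\eqref{twe} gives
$g(x(t_n-h))\ge x(t_n)$. Formula \eqref{vc} with $t=t_n-h$ and $\tau=h$
gives
\[
x(t_n)=\xi x(t_n-h)+\xi\int_0^h\eta'(s)\,g(x(t_n-2h+s))\,ds .
\]
Here $\eta'\ge0$ and $\xi\int_0^h\eta'=1-\xi$. Letting $n\to\infty$, we get
\begin{equation}\label{max}
M\le g(u_0)\le g(u_1),\qquad M\le\xi u_0+(1-\xi)g(u_1).
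\end{equation}
Local minimum points yield, in the same way, some $v_0\in[m,M]$ with
\begin{equation}\label{min}
m\ge g(v_0)\ge g(v_1),\qquad m\ge\xi v_0+(1-\xi)g(v_1).
\end{equation}

For $j=0,1$ we have $g(u_j)\ge M\ge u_j$ and $g(v_j)\le m\le v_j$, so
$m\le u_j\le\kappa\le v_j\le M$. If $M=\kappa$, then $v_0=\kappa$ and
$m\ge g(\kappa)=M$, which is false. Similarly $m\ne\kappa$. Therefore
$g(u_j)>\kappa>g(v_j)$, and so $u_j<\kappa<v_j$. In particular $g$ is not
increasing on $[0,\kappa]$. Hence $x_M<\kappa$, and Lemma \ref{cross}
applies to both pairs $(u_j,v_j)$.

By this lemma and the first parts of \eqref{max} and \eqref{min},
\[
D(m,M)\le D(g(u_0),g(v_0))<G\,D(u_0,v_0).
\]
The second parts of \eqref{max} and \eqref{min} can be written as
\begin{align*}
(1-\xi)|g(u_1)-\kappa|&\ge|M-\kappa|+\xi|u_0-\kappa|,\\
(1-\xi)|g(v_1)-\kappa|&\ge|m-\kappa|+\xi|v_0-\kappa| .
\end{align*}
Using $D(m,M)\ge D(u_1,v_1)$, Lemma \ref{cross} and superadditivity, we
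conclude that
\begin{align*}
(1-\xi)G\,D(m,M)&>(1-\xi)D(g(u_1),g(v_1))\\
&\ge D(m,M)+\xi D(u_0,v_0)>(1+\xi/G)\,D(m,M).
\end{align*}
Thus $\xi(G^2+1)<G^2-G=\Gamma^2+\Gamma$, contrary to \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Take $\delta$ from Theorem \ref{pers}, and let $x$ be the solution with
$x(0)=\delta$ given by Theorem \ref{exist}. Then $x(-\infty)=0$ by Theorem
\ref{pers} and $x(+\infty)=\kappa$ by Theorem \ref{conv}. So
$\phi(s)=x(s/c)$ is the required profile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iv)}]
By part (iii), which is proved independently below, we may take $c>0$.
First, $x$ is not equal to $\kappa$ on any half-line $[T,\infty)$. If it
were, \eqref{twe} would give $g(x)=\kappa$ on $[T-h,\infty)$. As
$g^{-1}(\kappa)$ has at most two points, $x=\kappa$ there by continuity.
Repeating the argument, we would get $x\equiv\kappa$.

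Suppose now that $y=x-\kappa$ or $y=\kappa-x$ is eventually nonnegative.
Since $x(+\infty)=\kappa$ and $g'(\kappa)=-G$, we can write
\begin{equation}\label{lin}
\epsilon y''(t)-y'(t)=y(t)+b(t)y(t-h),\qquad b(+\infty)=G .
\end{equation}
For $\sigma\le0$, the following implication holds on any half-line
$[T,\infty)$:
\begin{equation}\label{imp}
\epsilon y''-y'\ge(\epsilon\sigma^2-\sigma)y
\quad\Longrightarrow\quad y'\le\sigma y .
\end{equation}
Indeed, the bounded function $f=y'-\sigma y$ then satisfies
$\epsilon f'\ge(1-\epsilon\sigma)f$, so it cannot take a positive value.

By \eqref{lin} and \eqref{imp} with $\sigma=0$, the function $y$ is
eventually nonincreasing. By the first paragraph it is then eventually
positive. Put $z=\limsup_{t\to+\infty}y'(t)/y(t)\le0$. For large $t$, all
terms of \eqref{vc} with $f=y$ and $\tau=h/2$ are nonnegative, whence
\[
y(t)\ge\int_0^{h/2}\eta'(s)b(t+s)y(t+s-h)\,ds
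\ge\frac G2\big(\eta(h/2)-1\big)\,y(t-h/2).
\]
Therefore $z>-\infty$.

Since $\chi_\Gamma(0)<0$ and $\chi_\Gamma$ has no negative zero,
$\chi_\Gamma(z)<0$. Also $\liminf y(t-h)/y(t)\ge e^{-zh}$ by the
definition of $z$. So \eqref{lin} yields
\[
\liminf_{t\to+\infty}\frac{\epsilon y''(t)-y'(t)}{y(t)}
\ge1+Ge^{-zh}>\epsilon z^2-z .
\]
Hence \eqref{imp} applies with some $\sigma<z$ and gives $z\le\sigma$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Let $0<c<c_*(g'_-(0+),h)$. By Lemma \ref{speed}, $\min\chi_a>0$ for some
$a\in(1,g'_-(0+))$. If $x(-\infty)=0$, then $g(x(t-h))\ge ax(t-h)$ on a
half-line $(-\infty,T]$. Lemma \ref{growth} gives $\min\chi_a\le C_a/L$
for every $L>0$, which is absurd.

If $c<0$, then $x(t)=\phi(ct)$ solves \eqref{twe} and $x(+\infty)=0$,
contrary to Theorem \ref{pers}. If $c=0$, then $\phi''=\phi-g(\phi)<0$ near
$-\infty$. A bounded concave function on a left half-line is
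nonincreasing, so $\phi\le\phi(-\infty)=0$ there, contrary to positivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}]
By Lemma \ref{speed}, we can choose $a\in(1,k_0)$ with $\min\chi_a>0$, and
then $L>C_a/\min\chi_a$. Put $g_0(u)=k_0ue^{-u}$ and $d_0=\ln(k_0/a)$, so
that $g_0(u)\ge au$ on $[0,d_0]$. Take
\[
0<\delta_0<\min\{1,\ \ln\gamma,\ d_0e^{-\mu L}\}.
\]
Let $\omega$ be a nondecreasing $C^\infty$ function with
$\omega(0)=\gamma/k_0$ and $\omega=1$ on $[\delta_0,\infty)$, and set
$g=\omega g_0$.

Then $g'(0)=\gamma$, $g(u)\le k_0u$, and $g$ is unimodal with $x_M=1$. On
$(0,\delta_0]$ we have $g(u)/u\ge\gamma e^{-\delta_0}>1$, so the only
positive fixed point is $\kappa=\ln k_0>d_0$. Moreover,
\[
Sg(u)=-\frac{u^2-4u+6}{2(u-1)^2}<0,\qquad u\ge\delta_0,\quad u\ne1 .
\]
Thus (H) holds. For small $\delta_0$, the hypothesis of \cite{TT} holds
too, with $\zeta_1=\delta_0$.

Suppose that there is a wavefront with speed $c$, and let $T$ be the first
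time at which $x(T)=d_0$. By \eqref{har}, $\delta_0\le x\le d_0$ on
$[T-L,T]$, and so $g(x)\ge ax$ on this interval. Lemma \ref{growth}, with
$T+h$ in place of $T$, gives $\min\chi_a\le C_a/L$. This contradicts the
choice of $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} X.~Chen and J.-S.~Guo, \emph{Uniqueness and existence of
traveling waves for discrete quasilinear monostable dynamics}, Math. Ann.
326 (2003), 123--146.

\bibitem{FHW} T.~Faria, W.~Huang and J.~Wu, \emph{Travelling waves for
delayed reaction-diffusion equations with global response}, Proc. R. Soc.
A 462 (2006), 229--261.

\bibitem{FT} T.~Faria and S.~Trofimchuk, \emph{Nonmonotone travelling
waves in a single species reaction-diffusion equation with delay},
J. Differential Equations 228 (2006), 357--376.

\bibitem{GPT} C.~Gomez, H.~Prado and S.~Trofimchuk, \emph{Separation
dichotomy and wavefronts for a nonlinear convolution equation}, J. Math.
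Anal. Appl. 420 (2014), 1--19; arXiv:1204.5760.

\bibitem{GL} I.~Gy\H{o}ri and G.~Ladas, \emph{Oscillation Theory of Delay
Differential Equations}, Clarendon Press, Oxford, 1991.

\bibitem{GT} I.~Gy\H{o}ri and S.~Trofimchuk, \emph{Global attractivity in
$x'(t)=-\delta x(t)+pf(x(t-\tau))$}, Dynam. Systems Appl. 8 (1999),
197--210.

\bibitem{HR} K.~P.~Hadeler and F.~Rothe, \emph{Travelling fronts in
nonlinear diffusion equations}, J. Math. Biol. 2 (1975), 251--263.

\bibitem{HKNT} K.~Has\'{\i}k, J.~Kopfov\'a, P.~N\'ab\v{e}lkov\'a and
S.~Trofimchuk, \emph{On pushed wavefronts of monostable equation with
unimodal delayed reaction}, arXiv:2010.06058.

\bibitem{LPRTT} E.~Liz, M.~Pinto, G.~Robledo, S.~Trofimchuk and
V.~Tkachenko, \emph{Wright type delay differential equations with negative
Schwarzian}, Discrete Contin. Dyn. Syst. 9 (2003), 309--321.

\bibitem{Ma} S.~Ma, \emph{Traveling waves for non-local delayed diffusion
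equations via auxiliary equations}, J. Differential Equations 237 (2007),
259--277.

\bibitem{MP} J.~Mallet-Paret, \emph{The Fredholm alternative for
functional differential equations of mixed type}, J. Dynam. Differential
Equations 11 (1999), 1--47.

\bibitem{MS} W.~de Melo and S.~van Strien, \emph{One-Dimensional
Dynamics}, Springer, Berlin, 1993.

\bibitem{Si} D.~Singer, \emph{Stable orbits and bifurcation of maps of the
interval}, SIAM J. Appl. Math. 35 (1978), 260--267.

\bibitem{TAT} E.~Trofimchuk, P.~Alvarado and S.~Trofimchuk, \emph{On the
geometry of wave solutions of a delayed reaction-diffusion equation},
J. Differential Equations 246 (2009), 1422--1444; arXiv:math/0611753.

\bibitem{TT} E.~Trofimchuk and S.~Trofimchuk, \emph{Admissible wavefront
speeds for a single species reaction-diffusion equation with delay},
arXiv:math/0610025 (2006); journal version in Discrete Contin. Dyn. Syst.
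20 (2008), 407--423.

\bibitem{WZ} J.~Wu and X.~Zou, \emph{Traveling wave fronts of
reaction-diffusion systems with delay}, J. Dynam. Differential Equations
13 (2001), 651--687.

\end{thebibliography}

\end{document}
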